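\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cont}{\mathfrak c}
\newcommand{\C}{\mathcal C}
\newcommand{\Pow}{\mathcal P}
\newcommand{\width}{\operatorname{width}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pol}{^{\triangleright}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{A short proof of the embedding theorem for compatible locally
quasi-convex topologies}
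\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C(G)$ be the poset of compatible locally quasi-convex topologies
of a Hausdorff locally quasi-convex abelian group $G$. Huang and Peng
proved that if $G$ is not precompact, then the power set of the
continuum order-embeds in $\C(G)$, between the Bohr topology and the
given one. We give a short proof from the definitions. It uses neither
the compactness of polars nor the finiteness of equicontinuous sets of
characters on precompact groups. A finite net in a torus produces the
required characters, and the resulting topologies are distinguished by
their precompact sets. The formulas for the cardinality and width of
$\C(G)$ for locally compact $G$ follow as before.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

An abelian group may carry many locally quasi-convex topologies with
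the same continuous characters. Such topologies are said to be
compatible. Given a Hausdorff locally quasi-convex abelian group
$(G,\tau)$ with character group $\widehat G$, we denote by
$\C(G)=\C(G,\tau)$ the set of Hausdorff locally quasi-convex group
topologies compatible with $\tau$. Under inclusion it is a poset, with
the Bohr topology $\sigma=\sigma(G,\widehat G)$ at the bottom. The width
of a poset is the supremum of the cardinalities of its antichains, and
$\cont$ stands for $2^{\aleph_0}$.

The cardinality and width of $\C(G)$ were computed for discrete groups
of infinite rank by Au{\ss}enhofer, Dikranjan, and Mart\'in-Peinador
\cite{ADMP15}. Au{\ss}enhofer and Dikranjan \cite{AD20} reduced the
locally compact case to the discrete one and asked for the exact values
in finite rank, for instance for $\Z$. Huang and Peng \cite{HP} found
these values by means of a general embedding theorem. The purpose of
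this note is to simplify the proof of that theorem.

We keep the plan of \cite{HP}. One finds points $x_n$ and
equicontinuous characters $f_n$ for which the matrix $(f_m(x_n))$ is
nearly diagonal, and then considers uniform convergence on almost
disjoint sets of these characters. The use of almost disjoint sets goes
back to \cite[Theorem 6.9]{ADMP15}, and the topologies are of the kind
studied in \cite[Section 3]{AD20}.

The main change is in the construction of the matrix. In \cite{HP},
a suitable polar is first shown to be infinite and pointwise compact,
so that it has a non-isolated point. Each stage of the recursion then
works near that point and invokes the theorem that an equicontinuous
set of characters of a precompact group is finite; see
\cite[Lemmas 2.4 and 2.5]{HP}. None of these steps is needed here. We
choose $x_n$ outside a fixed quasi-convex set, so that the definition of
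quasi-convexity supplies a character that is large at $x_n$. To make
this character small at the earlier points, we subtract a member of a
finite net selected \emph{before} $x_n$. This order of choices is
modeled on Mazur's construction of basic sequences in Banach spaces
\cite[Section 1.a]{LT}.

We also replace the neighborhood test of \cite{HP} by a comparison of
precompact sets. The pigeonhole principle behind it is the one used in
\cite{HP}, where it is traced to \cite[Propositions 4.14 and 5.5]{AD20}.
The gain is that precompactness for a join of topologies can be checked
one topology at a time.

\begin{maintheorem}[Huang and Peng \cite{HP}]\label{main:embedding}
If a Hausdorff locally quasi-convex abelian group $(G,\tau)$ is not
precompact, then there are topologies $\nu_J\in\C(G,\tau)$, one for each
$J\subseteq\cont$, such that $\sigma\le\nu_J\le\tau$ and
\[
  \nu_J\le\nu_{J'}\quad\Longleftrightarrow\quad J\subseteq J'.
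\]
\end{maintheorem}

Our proof of Theorem~\ref{main:embedding} quotes no result from the
literature. For completeness we also derive its principal application.
That deduction is the one in \cite{HP} and rests on the same two
published theorems.

\begin{maintheorem}[Huang and Peng \cite{HP}]\label{main:cardinalities}
\leavevmode
\begin{enumerate}
\item[(a)] If $D$ is an infinite discrete abelian group, then $\C(D)$
has cardinality and width $2^{2^{|D|}}$.
\item[(b)] Write a locally compact abelian group as $G=\R^n\times L$,
with $K$ a compact open subgroup of $L$, and let $D=\Z^n\times(L/K)$.
If $G$ is compact, then $\C(G)$ is a singleton. Otherwise $\C(G)$ has
cardinality and width $2^{2^{|D|}}$, and this value is $2^{\cont}$ when
$G$ is $\sigma$-compact.
\end{enumerate}
\end{maintheorem}

Section~\ref{sec:preliminaries} fixes notation and verifies two standard
facts. Theorem~\ref{main:embedding} is proved in
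Section~\ref{sec:embedding}, and Theorem~\ref{main:cardinalities} in
Section~\ref{sec:cardinalities}.

\section{Preliminaries}\label{sec:preliminaries}

A neighborhood always means a neighborhood of zero, and auxiliary group
topologies need not be Hausdorff. The join of a family of group
topologies has as a neighborhood base the finite intersections of their
neighborhoods. Let $\N=\{1,2,\ldots\}$. For $t\in\T=\R/\Z$, let
$\norm{t}$ be the distance from $t$ to $0$, and let
$\T_+=\{t:\norm{t}\le1/4\}$. Since $\norm{2t}=2\norm{t}$ on $\T_+$,
we have, for $k\ge0$,
\begin{equation}\label{eq:doubling}
  \norm{t}\le2^{-k-2}\quad\Longleftrightarrow\quad
  t,\,2t,\,4t,\,\ldots,\,2^kt\in\T_+.
\end{equation}

The polar of a subset $U$ of a topological abelian group $G$ is
$U\pol=\{\phi\in\widehat G:\phi(U)\subseteq\T_+\}$. The set $U$ is
quasi-convex if every $x\notin U$ satisfies $\norm{\phi(x)}>1/4$ for
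some $\phi\in U\pol$. Equivalently, $U$ is an intersection of sets
$\chi^{-1}(\T_+)$ with $\chi\in\widehat G$. Local quasi-convexity means
that the quasi-convex neighborhoods form a base.

In this section and the next, $(G,\tau)$ is Hausdorff and locally
quasi-convex. Then $\widehat G$ separates points, so the Bohr topology
$\sigma\le\tau$, the coarsest topology making all members of
$\widehat G$ continuous, is Hausdorff.

\subsection{Uniform convergence on sets of characters}

For nonempty $S\subseteq\widehat G$, the function
$q_S(x)=\sup_{\chi\in S}\norm{\chi(x)}$ is symmetric and subadditive.
Hence the sets $\{x:q_S(x)\le\varepsilon\}$, $\varepsilon>0$, form a
neighborhood base for a group topology $\tau_S$. In this notation,
$\sigma$ is the join of the topologies $\tau_{\{\chi\}}$,
$\chi\in\widehat G$.

\begin{lemma}\label{lem:compatible}
Let $U$ be a $\tau$-neighborhood and $\mathcal S$ a family of nonempty
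subsets of $U\pol-U\pol$. Then
$\nu=\sigma\vee\bigvee_{S\in\mathcal S}\tau_S$ belongs to $\C(G,\tau)$,
and $\sigma\le\nu\le\tau$.
\end{lemma}

\begin{proof}
The points $x$ with $x,2x,4x,\ldots,2^kx\in U$ form a
$\tau$-neighborhood. By \eqref{eq:doubling}, they satisfy
$\norm{\phi(x)}\le2^{-k-2}$ for all $\phi\in U\pol$, and so
$q_S(x)\le2^{-k-1}$ for all $S\in\mathcal S$. Thus
$\sigma\le\nu\le\tau$. It follows that $\nu$ is Hausdorff and has
$\widehat G$ as its character group. For any nonempty
$S\subseteq\widehat G$, \eqref{eq:doubling} also gives
\[
  \{x:q_S(x)\le2^{-k-2}\}
  =\bigcap_{\chi\in S}\ \bigcap_{i=0}^k\,(2^i\chi)^{-1}(\T_+).
\]
The topology $\nu$ has a base consisting of finite intersections of such
sets, so it is locally quasi-convex.
\end{proof}

\subsection{Precompact sets}

Call a set $Y$ \emph{$V$-small} if $Y-Y\subseteq V$. A set
$X\subseteq G$ is precompact for a group topology if, for each
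neighborhood $V$, it is covered by finitely many $V$-small sets. For
$X=G$ this is the usual notion of a precompact group. A precompact set
stays precompact in every coarser group topology. The terms of a null
sequence form a precompact set, because for each $V$ some tail is
$V$-small.

\begin{lemma}\label{lem:precompact}
A set is precompact for a join of group topologies if and only if it is
precompact for each of them. In particular, every subset of $G$ is
precompact for $\sigma$.
\end{lemma}

\begin{proof}
Necessity holds because the join is finer than each of the topologies.
Conversely, if a set has finite covers by $V_i$-small sets for
$i=1,\ldots,r$, their common refinement is a finite cover by
$(V_1\cap\cdots\cap V_r)$-small sets. Finally, $G$ is precompact for
each $\tau_{\{\chi\}}$, as one sees by pulling back a finite cover of
$\T$ by short arcs.
\end{proof}

\section{The order embedding}\label{sec:embedding}

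Put $\varepsilon_n=1/(16n)$.

\begin{lemma}\label{lem:matrix}
Let $U\subseteq G$ be a quasi-convex set that is not a
$\sigma$-neighborhood. Then there are $x_n\in G$ and
$f_n\in U\pol-U\pol$, $n\in\N$, such that
\begin{equation}\label{eq:matrix}
  \norm{f_n(x_n)}>3/16,\qquad
  \norm{f_m(x_n)}\le\varepsilon_n,\qquad
  \norm{f_n(x_m)}\le\varepsilon_n\qquad(m<n).
\end{equation}
\end{lemma}

\begin{proof}
Assume that $x_m$ and $f_m$ are defined for $m<n$. The vectors
$(\phi(x_m))_{m<n}$, $\phi\in U\pol$, form a totally bounded subset of
$\T^{n-1}$. So there is a finite $F\subseteq U\pol$ such that each
$\phi\in U\pol$ agrees with some $\psi\in F$ to within $\varepsilon_n$
at all of $x_1,\ldots,x_{n-1}$. (For $n=1$, take $F=\{0\}$.)

Since $U$ contains no $\sigma$-neighborhood, there is $x_n\notin U$ with
\[
  \norm{\chi(x_n)}\le\varepsilon_n
  \qquad\text{for all }\chi\in F\cup\{f_1,\ldots,f_{n-1}\}.
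\]
Since $U$ is quasi-convex, there is $\phi\in U\pol$ with
$\norm{\phi(x_n)}>1/4$. Take $\psi\in F$ approximating $\phi$ as above,
and put $f_n=\phi-\psi$. The last two inequalities in \eqref{eq:matrix}
hold by the choices of $x_n$ and $\psi$, and
\[
  \norm{f_n(x_n)}\ge\norm{\phi(x_n)}-\norm{\psi(x_n)}
  >1/4-\varepsilon_n\ge3/16.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:embedding}]
The group $G$ is precompact for $\sigma$ but not for $\tau$, so
$\sigma<\tau$. Hence some quasi-convex $\tau$-neighborhood $U$ is not a
$\sigma$-neighborhood. Let $x_n$ and $f_n$ be given by
Lemma~\ref{lem:matrix}.

Choose infinite sets $A_\xi\subseteq\N$, $\xi<\cont$, with pairwise
finite intersections. (Identify $\N$ with $\Q$ and take, for each real
number, a sequence of distinct rationals converging to it.) Define
\[
  X_\xi=\{x_n:n\in A_\xi\},\qquad
  S_\xi=\{f_n:n\in A_\xi\},\qquad
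  \nu_J=\sigma\vee\bigvee_{\xi\in J}\tau_{S_\xi}\quad(J\subseteq\cont).
\]
By Lemma~\ref{lem:compatible}, $\nu_J\in\C(G,\tau)$ and
$\sigma\le\nu_J\le\tau$.

If $\zeta\ne\xi$, then all but finitely many $n\in A_\xi$ lie outside
$A_\zeta$, and for these $n$ we have
$q_{S_\zeta}(x_n)\le\varepsilon_n$ by \eqref{eq:matrix}. So
$(x_n)_{n\in A_\xi}$ is a null sequence for $\tau_{S_\zeta}$, and
$X_\xi$ is precompact for $\tau_{S_\zeta}$. But $X_\xi$ is not
precompact for $\tau_{S_\xi}$, because any two indices $m<n$ in the
infinite set $A_\xi$ satisfy
\[
  q_{S_\xi}(x_n-x_m)\ge\norm{f_n(x_n)}-\norm{f_n(x_m)}>1/8.
\]
By Lemma~\ref{lem:precompact}, therefore,
\begin{equation}\label{eq:test}
  X_\xi\text{ is precompact for }\nu_J
  \quad\Longleftrightarrow\quad\xi\notin J.
\end{equation}

Clearly $J\subseteq J'$ implies $\nu_J\le\nu_{J'}$. Conversely, if
$\nu_J\le\nu_{J'}$, then every set precompact for $\nu_{J'}$ is
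precompact for $\nu_J$. By \eqref{eq:test}, $\xi\notin J'$ implies
$\xi\notin J$, that is, $J\subseteq J'$.
\end{proof}

\begin{corollary}\label{cor:width}
Under the hypotheses of Theorem~\ref{main:embedding}, $\C(G)$ has an
antichain of cardinality $2^{\cont}$.
\end{corollary}

\begin{proof}
The graphs of the functions $\cont\to\{0,1\}$ form such an antichain in
$\Pow(\cont\times\{0,1\})\cong\Pow(\cont)$.
\end{proof}

\section{Exact cardinalities}\label{sec:cardinalities}

The rank of an abelian group is the sum of its torsion-free rank and all
its $p$-ranks. The two published theorems we need are the following.
\begin{enumerate}
\item[(i)] If $D$ is a discrete abelian group of infinite rank, then
$|\C(D)|=\width\C(D)=2^{2^{|D|}}$ \cite[Theorem 4.5]{ADMP15}.
\item[(ii)] If $G=\R^n\times L$ is a locally compact abelian group and
$K$ is a compact open subgroup of $L$, then the posets $\C(G)$ and
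$\C(\Z^n\times(L/K))$ are isomorphic \cite[Theorem C]{AD20}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main:cardinalities}]
(a) An infinite discrete group is locally quasi-convex and not
precompact. If $D$ is countable, it carries at most $2^{\cont}$
topologies, and Corollary~\ref{cor:width} finishes the proof. If $D$ is
uncountable, then (i) applies. Indeed, a group of finite rank is
countable, since its divisible hull is a finite direct sum of copies of
$\Q$ and of Pr\"ufer groups \cite[Sections 23 and 24]{Fuchs}.

(b) By (ii), $\C(G)\cong\C(D)$. The group $G$ is compact exactly when
$n=0$ and $L/K$ is finite, that is, when $D$ is finite. In that case the
discrete topology is the only Hausdorff topology on $D$. In the other
case (a) applies. If $G$ is $\sigma$-compact, then its discrete quotient
$L/K$ is countable, and hence so is $D$.
\end{proof}

\end{document}
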